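\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb,fullpage,hyperref}

\newtheorem{prop}{Proposition}[subsection]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{intro}{Theorem}
\renewcommand{\theintro}{\Alph{intro}}
\theoremstyle{definition}
\newtheorem{vide}[prop]{}
\newtheorem{defi}[prop]{Definition}
\newtheorem{nota}[prop]{Notation}
\theoremstyle{remark}
\newtheorem{rema}[prop]{Remarks}
\numberwithin{equation}{prop}

\newcommand{\riso}{\overset{\sim}{\longrightarrow}}
\newcommand{\Spf}{\operatorname{Spf}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\V}{\mathcal V}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\CC}{\mathcal C}
\renewcommand{\O}{\mathcal O}
\newcommand{\PP}{\mathcal P}
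\newcommand{\X}{\mathfrak X}
\newcommand{\U}{\mathfrak U}
\newcommand{\Y}{\mathcal Y}
\newcommand{\DD}{\mathbb D}
\newcommand{\LL}{\mathbb L}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title{Frobenius slopes of coherent arithmetic $\D$-modules:\\
trace formula and holonomicity criteria}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\X$ be a smooth formal scheme over a complete discrete valuation ring of
mixed characteristic with perfect residue field. We study coherent
$F\text{-}\D^\dag_{\X,\Q}$-modules with no finiteness hypothesis on their fibres.
Generically on its support, such a module has a nonzero convergent $F$-isocrystal
as a quotient. It is holonomic if and only if its restrictions to open subsets
have bounded length.

For a projective space over a finite residue field, we show that Frobenius is
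nuclear on the fibres of every coherent $F$-complex, that its slopes below any
bound vary constructibly, and that the Lefschetz trace formula holds. In
particular the $L$-function is rational. A coherent $F$-module is then holonomic
if and only if its slopes are bounded.
\end{abstract}

\tableofcontents

\section*{Introduction}

Throughout, $\V$ is a complete discrete valuation ring of characteristic $0$, with
fraction field $K$ and with residue field $k$ perfect of characteristic $p>0$.
Let $\X$ be a smooth formal $\V$-scheme. Berthelot attached to $\X$ the category
of coherent $\D^\dag_{\X,\Q}$-modules with a Frobenius structure, which we call
\emph{$F$-modules}, and singled out the holonomic ones \cite{Be3}.

The known results relating these modules to isocrystals require finite dimensional
fibres. Caro proved that a coherent module with finite dimensional fibres is an
isocrystal on a dense open subset (\cite[2.2.17]{Ca06}, and \cite[1.3.4]{Ca09}
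without Frobenius structure). His holonomicity criterion and his d\'evissage of
overcoherent complexes rest on this theorem \cite[1.3.8, 6.2.3]{Ca09}. The
cohomological formula for $L$-functions, due to \'Etesse and Le Stum for
overconvergent $F$-isocrystals \cite{ELS}, was extended to $\D$-modules under
overcoherence hypotheses in \cite{Ca04}. On a projective space, overcoherent and
holonomic $F$-modules are the same \cite{CT,Ca11}. These results therefore stop at
the holonomic modules, whereas the fibres of a coherent $F$-module can be infinite
dimensional (see \ref{example}).

We remove the hypothesis on the fibres. What replaces it is that a Frobenius
structure makes each slope occur with finite multiplicity.

\begin{intro}\label{A}
Let $\M$ be an $F$-module on $\X$ and $Z$ an irreducible component of its support.
Near the generic point of $Z$, either $\M$ is a convergent $F$-isocrystal on $Z$,
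or it has such isocrystals of arbitrarily large rank as quotients, on smaller and
smaller neighbourhoods. Moreover, $\M$ is holonomic if and only if the lengths of
the $F$-modules $\M|\U$, for $\U$ open in $\X$, are bounded.
\end{intro}

The last assertion is false for complex algebraic $\D$-modules. There, length does
not increase under restriction, and Stafford found simple modules that are not
holonomic \cite{St}.

Now let $k=\F_q$, let $F$ be the $q$-th power Frobenius, and let $\PP$ be the
formal projective space of dimension $d$. By working with supports, this covers
every projective $k$-variety.

\begin{intro}\label{B}
Let $\M$ be a bounded complex of $\D^\dag_{\PP,\Q}$-modules with coherent
cohomology, endowed with a Frobenius structure.
\begin{enumerate}
\item At each closed point $x$, Frobenius is nuclear on the cohomology of the
fibre $\M_x$. Hence the Euler factor $L_x(\M,T)$ is defined, as a $p$-adic
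meromorphic function.
\item For each $h\geq0$ and each $i$, the multiset of slopes $\leq h$ of
$H^i(\M_x)$ is constant on the strata of a finite stratification. It has
$O((1+h)^d)$ elements, uniformly in $x$.
\item The $L$-function is rational:
$$\prod_x L_x(\M,T^{\deg x})=\prod_i
\det\bigl(1-T\varphi\mid\Ext^i_{\D^\dag_{\PP,\Q}}(\M,\O_{\PP,\Q})\bigr)^{(-1)^{i+1}}.$$
\end{enumerate}
\end{intro}

Holonomicity, which is defined by the characteristic variety, can then be read
from the Euler factors.

\begin{intro}\label{C}
For an $F$-module $\M$ on $\PP$, the following conditions are equivalent.
\begin{enumerate}
\item $\M$ is holonomic.
\item The numbers $\sum_i\dim H^i(\M_x)$ are finite and bounded.
\item The slopes of the spaces $H^i(\M_x)$ are bounded above, uniformly in $x$.
\item The $L_x(\M,T)$ are rational functions of bounded degree.
\end{enumerate}
\end{intro}

The paper is organized as follows.

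The first chapter is linear algebra. We show that a completely continuous
Frobenius operator with nonzero spectral radius has, generically, a quotient of
finite rank carrying its first slope. The closest earlier results are Katz's slope
filtration \cite{Ka} and Wan's theory of nuclear $\sigma$-modules \cite{Wa}, and we
use a contraction argument of the same kind. To find the gap between slopes we
compare the $n$-th and $2n$-th iterates, as in the avalanche principle of
Goldstein and Schlag.

The second chapter proves Theorem \ref{A}. As in \cite[1.3.4]{Ca09}, we start from
the generic freeness of a model of finite level. Raising the level is completely
continuous, and the Frobenius structure turns it into a Frobenius operator. The
main point is that coherence prevents the spectral radius of this operator from
being zero (\ref{model}).

The third chapter proves the first two parts of Theorem \ref{B}, and the fourth
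proves the trace formula. By Huyghe's $\D^\dag$-affinity theorem, the formula
reduces to an identity for one differential operator composed with Frobenius. We
check it by a computation in the manner of Dwork and Monsky \cite{Dw,Mo}.

The last chapter proves Theorem \ref{C}. It uses Caro's stability theorem
\cite{Ca11} for the holonomic part of $\M$. The earlier chapters use neither
alterations nor semistable reduction.

\section*{Notation and recollections}

$\bullet$ We fix a uniformizer $\pi$, an algebraic closure $\overline K$ with its
absolute value, a power $q=p^s$, and an automorphism of $\V$ which fixes $\pi$ and
lifts the $q$-th power map of $k$. The letter $F$ denotes the $q$-th power
Frobenius or a lifting of it. Formal schemes are smooth, quasi-compact and
equidimensional.

$\bullet$ We write $\D$ for $\D^\dag_{\X,\Q}$ and $\O$ for $\O_{\X,\Q}$. An
\emph{$F$-module} is a coherent $\D$-module $\M$ with an isomorphism
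$\Phi\colon\M\riso F^*\M$. An \emph{$F$-complex} is an object of
$D^{\mathrm b}_{\mathrm{coh}}(\D)$ with such an isomorphism. Convergent
$F$-isocrystals are identified with $\O$-coherent $F$-modules
\cite[3.1]{Be0}, \cite[4.1.4]{Be1}.

$\bullet$ Up to canonical and transitive isomorphisms, inverse images depend only
on the morphisms of special fibres \cite[2.1]{Be2}. The \emph{fibre} of $\M$ at a
closed point $x$ is $\M_x=\LL\tau^*\M=\tau^!\M[\dim X]$, where $\tau$ lifts $x$.

$\bullet$ We use the following known results.

\begin{enumerate}
\item[(R1)] (\emph{Frobenius descent}, \cite[2.2, 4.1, 4.2, 4.5.4]{Be2}.) The
functor $F^*$ is an auto-equivalence of the category of coherent $\D$-modules. Let
$\Y=\Spf A$ have local coordinates and a lifting $F$, and put
$D_m=\Gamma(\Y,\widehat\D^{(m)}_\Y)$. For $m$ large, $F^*$ takes finitely generated
$D_m$-modules to finitely generated $D_{m+s}$-modules and commutes with raising the
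level, and $F^*D_m=D_{m+s}(1\otimes1)$. Every $F$-module on $\Y$ comes from a
finitely generated $D_{m,K}$-module $M$ with an isomorphism
$D_{m+s,K}\otimes_{D_{m,K}}M\riso F^*M$.

\item[(R2)] (\emph{Duality}, \cite{Vi}, \cite[1.2]{Ca09}.) The dual $\DD$ satisfies
biduality and commutes with $F^*$. For a coherent module $\M$, one has
$\mathcal H^i\DD\M=0$ for $i>0$, and $\mathcal H^0\DD\M$ is holonomic. The module
$\M$ is holonomic if and only if $\mathcal H^i\DD\M=0$ for $i<0$. Holonomic modules
form a Serre subcategory of the coherent ones, stable under $\DD$.

\item[(R3)] (\emph{Berthelot--Kashiwara}, \cite[5.3]{Be3}.) For a closed immersion
$\iota\colon\Y\hookrightarrow\X$, the functors $\iota_+$ and $\iota^!$ are
quasi-inverse equivalences between $F$-modules on $\Y$ and $F$-modules on $\X$
supported on $Y$. They preserve holonomicity.

\item[(R4)] (\emph{Huyghe}, \cite{Hu}.) On a formal projective space, coherent
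$\D$-modules are generated by their global sections and have no higher cohomology.

\item[(R5)] (\emph{Caro}, \cite[\S2]{Ca11}.) On a formal projective space,
holonomic $F$-modules are overholonomic, and in particular overcoherent.
\end{enumerate}

$\bullet$ The $A$-module $D_m$ is topologically free on the operators
$\partial^{\langle\nu\rangle_{(m)}}=\lfloor\nu/p^m\rfloor!\,\partial^{[\nu]}$.
Comparing factorials gives constants $C$ and $\eta<1$ such that
$$(*)\qquad
\|\partial^{\langle\nu\rangle_{(m)}}\|_{D_{m+s}}\leq C\eta^{|\nu|}.$$

\section{Completely continuous Frobenius operators}

\subsection{Generic existence of the first slope}

\begin{nota}\label{base}
Let $A$ be a $\pi$-adically complete flat $\V$-algebra such that $A/\pi A$ is a
domain. Let $F$ be a ring endomorphism of $A$ which fixes $\pi$ and lifts the
$q$-th power map. The $\pi$-adic norm of $A_K$ is multiplicative and $F$ is an
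isometry. To \emph{shrink} is to replace $A$ by the completion of $A[1/f]$, with
$f\notin\pi A$. This preserves norms, and it can make any given nonzero element of
$A_K$ invertible. A unit of $A_K$ is a power of $\pi$ times a unit of $A$.

Let $L$ be a \emph{topologically free} $A$-module, that is, the $\pi$-adic
completion of a free module on a finite or countable basis $(e_j)$. Base changes of
$L$ are understood to be completed. Let $u\colon L_K\to F^*L_K$ be a bounded
$A_K$-linear map, with matrix $(a_{ij})$. We assume that $u$ is \emph{completely
continuous}: for every $b$, the set $u(L)$ lies in the sum of $\pi^bF^*L$ and a
finitely generated $A$-module. Equivalently, $\sup_j|a_{ij}|\to0$ as $i\to\infty$.
We put
$$u_n=F^{(n-1)*}(u)\circ\dots\circ F^*(u)\circ u,\qquad
\rho(u)=\lim_n\|u_n\|^{1/n},\qquad
\rho(z)=\limsup_n\|u_nz\|^{1/n}\quad(z\in L_K).$$
Since $\|u_{n+1}z\|\leq\|u\|\,\|u_nz\|$, one may compute $\rho(z)$ along the
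multiples of any fixed integer.

Let $\mu_r(n)$ be the largest absolute value of an $r\times r$ minor of $u_n$. It
is attained because the valuation is discrete, and it does not depend on the basis.
The Cauchy--Binet formula gives $\mu_r(n+n')\leq\mu_r(n)\mu_r(n')$. Hence
$\mu_r=\lim_n\mu_r(n)^{1/n}$ exists, and $\mu_r\leq\mu_r(1)$. Complete continuity
gives
\begin{equation}\label{minors}
\mu_r(1)^{1/r}\to0\qquad(r\to\infty).
\end{equation}
\end{nota}

\begin{lemm}\label{first}
Suppose that $\rho=\rho(u)>0$. After shrinking, the set
$N=\{z\in L_K\mid\rho(z)<\rho\}$ has the following properties, which persist under
further shrinking.
\begin{enumerate}
\item $N\cap L$ is a topologically free direct summand of $L$, with a complement
that is free of finite rank $r\geq1$.
\item $u(N)\subset F^*N$ and $\rho(u|N)<\rho$.
\item On $E=L_K/N$, the map $u\colon E\to F^*E$ is bijective. Its determinant in a
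basis of $L/(N\cap L)$ has absolute value $\rho^r$.
\end{enumerate}
\end{lemm}

\begin{proof}
We have $\mu_1=\rho$ and $\mu_i\leq\rho^i$ for all $i$. By \eqref{minors} there is
a least $r\geq1$ with $\mu_{r+1}<\rho^{r+1}$. Then $\mu_r=\rho^r$ and
$\rho':=\mu_{r+1}/\mu_r<\rho$. For an integer $n$, put
$$\alpha=\mu_1(n),\qquad \delta=\frac{\mu_{r+1}(n)}{\mu_r(n)}\leq\alpha,\qquad
g=\frac{\alpha^{2r-1}}{\mu_r(2n)},\qquad\varepsilon=g\delta .$$
As $n\to\infty$, the $n$-th roots of $\alpha,\delta,g$ tend to
$\rho,\rho',\rho^{-1}$. We take $n$ so large that
\begin{equation}\label{gap}
g\alpha\varepsilon<1,\qquad\alpha\varepsilon<\rho^n .
\end{equation}
Since $\mu_r(2n)\leq\alpha^{2r}$, we have $g\alpha\geq1$, and hence
$\varepsilon<1$.

1) \emph{An adapted basis.} Choose an $r\times r$ minor of $u_n$ of absolute value
$\mu_r(n)$, with set of columns $J$, and shrink so that it is invertible. By
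Cramer's rule, we can subtract from each $e_j$ with $j\notin J$ an $A$-linear
combination of the $e_l$, $l\in J$, so that its image vanishes in the chosen rows.
Up to sign, the other coordinates of this image are quotients of minors of size
$r+1$ by the chosen minor. We obtain a decomposition $L=A^r\oplus L''$ for which
$$u_n=\begin{pmatrix}G&B\\ H&S\end{pmatrix},\qquad
\|G\|,\|H\|\leq\alpha,\qquad\|B\|,\|S\|\leq\delta .$$

2) \emph{The block $G$ is invertible.} Let $w$ be this matrix with $B$ and $S$
replaced by $0$. Then $\|u_{2n}-F^n(w)w\|\leq\alpha\delta$. So corresponding minors
of size $r$ of $u_{2n}$ and of $F^n(w)w$ differ by at most
$\alpha^{2r-1}\delta=\varepsilon\mu_r(2n)$. The first $r$ columns of $F^n(w)w$ form
the matrix $F^n\binom GH\cdot G$, and the others are zero. Therefore
\begin{equation}\label{detG}
\mu_r(2n)/\alpha^r\leq|\det G|\leq\alpha^r .
\end{equation}
After shrinking, $G$ is invertible, and $\|G^{-1}\|\leq\alpha^{r-1}/|\det G|\leq g$.

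3) \emph{An invariant submodule.} By \eqref{gap}, the map
$$X\longmapsto G^{-1}\bigl(B+F^n(X)S-F^n(X)HX\bigr)$$
preserves the set of linear maps $X\colon L''\to A^r$ of norm at most
$\varepsilon$, and contracts it with ratio at most $g\alpha\varepsilon$. Let $X$ be
its fixed point and put $G'=G+F^n(X)H$. Then
$$(1,F^n(X))\circ u_n=G'\circ(1,X).$$
As $\|G^{-1}F^n(X)H\|<1$, the matrix $G'$ is invertible, with $\|G'^{-1}\|\leq g$
and $|\det G'|=|\det G|$.

Put $N_0=\ker(1,X)=\{(-Xz,z)\mid z\in L''_K\}$. It satisfies (1). The map $u_n$
sends it to $F^{n*}N_0$, with norm at most
$\max(\alpha\varepsilon,\delta)=\alpha\varepsilon$. On the other hand,
$\|u_{nj}z\|\geq g^{-j}\|(1,X)z\|$ for all $z\in L_K$. Thus
\begin{equation}\label{growth}
\rho(z)\leq(\alpha\varepsilon)^{1/n}\ \text{ if }z\in N_0,\qquad
\rho(z)\geq g^{-1/n}>(\alpha\varepsilon)^{1/n}\ \text{ if }z\notin N_0 .
\end{equation}

4) \emph{Conclusion.} These estimates persist under shrinking. Repeat the
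construction with a larger $n$. By \eqref{growth}, one of the two kernels contains
the other. Both have a free quotient of rank $r$, so they are equal. Letting
$n\to\infty$, we get $\rho(z)=\rho$ for $z\notin N_0$. Hence $N_0=N$.

Applying $F$ to all the matrices shows that $F^*N$ is described in the same way by
the operator $F^*u$. Since $u_{j+1}=(F^*u)_j\circ u$, we get $u(N)\subset F^*N$.
With \eqref{gap}, this proves (2).

On $E$, the map $u_n$ has the invertible matrix $G'$, so $u$ is bijective. We have
$|\det(u|E)|^n=|\det G|$, and (3) follows from \eqref{detG} as $n\to\infty$.
\end{proof}

\begin{coro}\label{filtration}
Let $\theta_0>0$. After shrinking, there are numbers
$\rho_1>\dots>\rho_l\geq\theta_0$ and a $u$-stable filtration by direct summands
$L_K=N_0\supset\dots\supset N_l$ with the following properties.
\begin{enumerate}
\item For $\theta\geq\theta_0$, the set $\{z\mid\rho(z)<\theta\}$ is $N_j$, where
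$j$ is the number of $\rho_i\geq\theta$.
\item The quotients $L_K/N_j$ are free of finite rank. The rank $R$ of $L_K/N_l$
satisfies $\theta_0^R\leq\mu_R(1)$.
\item Let $y$ be a $\V$-algebra map from $A$ to the ring of integers of a finite
extension of $K$, with $y\circ F^n=y$. After specialization by $y$, the eigenvalues
of $u_n$ have absolute value $\rho_j^n$ on $N_{j-1}/N_j$, and absolute value
$<\theta_0^n$ on $N_l$.
\end{enumerate}
\end{coro}

\begin{proof}
Apply \ref{first} to $N_{j-1}$ as long as $\rho_j:=\rho(u|N_{j-1})\geq\theta_0$. In
an adapted basis, the determinant of $u$ on $L_K/N_j$ is a minor of $u$. If this
quotient has rank $R$, then \ref{first}(3) gives $\theta_0^R\leq\mu_R(1)$. By
\eqref{minors} the process stops. This proves (1) and (2).

Specialization does not increase norms. So the eigenvalues have absolute value at
most $\rho_j^n$ on $N_{j-1}/N_j$, and less than $\theta_0^n$ on $N_l$. The
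determinant on $N_{j-1}/N_j$ is a unit of $A_K$, so specialization preserves its
absolute value. By \ref{first}(3), this forces equality for each eigenvalue.
\end{proof}

\subsection{Nuclear endomorphisms}

We recall Monsky's notion \cite[\S1]{Mo}. It involves no topology, so it applies to
cohomology spaces that may fail to be separated.

\begin{defi}
Let $u$ be an endomorphism of a $\overline K$-vector space $H$, and let $H_\lambda$
be its generalized eigenspace for $\lambda$. We call $u$ \emph{nuclear} if:
\begin{enumerate}
\item for every $\lambda\neq0$, the space $H_\lambda$ is finite dimensional and
$u-\lambda$ is bijective on $H/H_\lambda$;
\item for every $\varepsilon>0$, only finitely many eigenvalues satisfy
$|\lambda|\geq\varepsilon$.
\end{enumerate}
We then put $\Tr u=\sum\lambda$ and $\det(1-Tu)=\prod(1-\lambda T)$, where
$\lambda$ runs over the nonzero eigenvalues with multiplicity. Over a finite
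extension of $K$, we first extend scalars to $\overline K$.
\end{defi}

\begin{vide}\label{nuclear}
If $u$ is nuclear and $\lambda\ne0$, then $H=H_\lambda\oplus(u-\lambda)^jH$ for $j$
large, and this decomposition is functorial. Hence kernels and cokernels of
equivariant maps between nuclear spaces are nuclear, and $H\mapsto H_\lambda$ is
exact.

By Serre's theory \cite{Se}, a completely continuous endomorphism of a Banach space
over a finite extension of $K$ is nuclear. Its trace is the sum of its diagonal
entries in an orthonormal basis, and $\Tr(uv)=\Tr(vu)$ for every bounded $v$.
\end{vide}

\section{Isocrystal quotients and first holonomicity criterion}

\subsection{Generic quotients of a coherent $F$-module}

\begin{lemm}\label{model}
Let $\Y=\Spf A$ be connected, with local coordinates and a lifting $F$. Let $\M$ be
an $F$-module which is nonzero at the generic point. After shrinking, there are an
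integer $m$, a finitely generated $D_m$-module $L$ which is topologically free over
$A$, and a $D_m$-linear map $u\colon L_K\to F^*L_K$, such that:
\begin{enumerate}
\item $\Gamma(\Y,\M)=\varinjlim_nF^{n*}L_K$, with transition maps $F^{n*}u$,
compatibly with Frobenius;
\item the fibres of $\M$ are concentrated in degree $0$;
\item $u$ is completely continuous and $\rho(u)>0$.
\end{enumerate}
\end{lemm}

\begin{proof}
Take $m$ and $M$ as in (R1), and let $u$ be the composite
$M\to D_{m+s,K}\otimes M\riso F^*M$. Since $F^*$ commutes with raising the level,
$F^{n*}M$ is identified with $D_{m+ns,K}\otimes M$. This gives (1).

Choose a finitely generated $D_m$-submodule $L\subset M$ with $L_K=M$. For a good
filtration, the graded module of $L/\pi L$ is finitely generated over a commutative
$A/\pi A$-algebra of finite type. By generic freeness, $L/\pi L$ is free after
shrinking. As $L$ is complete and has no $\pi$-torsion, it is topologically free.
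It is nonzero by hypothesis.

Let $A\to\V(x)$ lift a closed point. Tensoring a finite projective resolution of
the $A$-module $\V(x)$ with $F^{n*}L$ gives a completed direct sum of copies of this
resolution. This is again a resolution, as one checks modulo the powers of $\pi$.
Passing to the limit gives (2).

The set $u(L)$ lies in the $D_m$-span of finitely many elements of $F^*L_K$, and
$F^*L$ is stable under $D_{m+s}$. By $(*)$, the map $u$ is completely continuous.

It remains to bound $\rho(u)$ from below. The set $u(L)$ generates $F^*L_K$ over
$D_{m+s,K}$, and $F^*L$ is finitely generated over $D_{m+s}$. So there is an
integer $c$ with $\pi^cF^*L\subset D_{m+s}\,u(L)$. We claim that
\begin{equation}\label{generation}
\pi^{cn}F^{n*}L\subset D_{m+ns}\,u_n(L)\qquad(n\geq1).
\end{equation}
Assume this for $n$, and put $m'=m+ns$. We have $u_{n+1}=F^*(u_n)\circ u$, and
$F^*(u_n)$ is $D_{m+s}$-linear. Using $F^*D_{m'}=D_{m'+s}(1\otimes1)$, we get
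$$D_{m'+s}\,u_{n+1}(L)\supset\pi^cD_{m'+s}\bigl(1\otimes u_n(L)\bigr)
=\pi^cF^*\bigl(D_{m'}\,u_n(L)\bigr)\supset\pi^{c(n+1)}F^{(n+1)*}L .$$
This proves \eqref{generation}. Now $F^{n*}L$ is nonzero and stable under
$D_{m+ns}$. If $u_n(L)\subset\pi^bF^{n*}L$, then \eqref{generation} gives
$b\leq cn$. Hence $\rho(u)\geq|\pi|^c$.
\end{proof}

\begin{theo}\label{quotient}
Let $\M$ be an $F$-module on $\X$ and $Z$ an irreducible component of its support.
Shrink $\X$ around the generic point of $Z$ so that $Z$ is the whole support and
lifts to a closed immersion $\iota\colon\Y\hookrightarrow\X$. Then one of the
following holds.
\begin{enumerate}
\item On some open subset meeting $Z$, we have $\M\simeq\iota_+\E$ for a convergent
$F$-isocrystal $\E$.
\item For every $R$, there is an open subset meeting $Z$ on which $\M$ has a
quotient $\iota_+\E$, where $\E$ is a convergent $F$-isocrystal of length at least
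$R$, and hence of rank at least $R$.
\end{enumerate}
\end{theo}

\begin{proof}
By (R3) we may assume $\X=\Y$, and we may assume the situation of \ref{model}.
Apply \ref{first} to $(L,u)$, and let $N$ and $E$ be as there.

The map $u_n$ is $D_m$-linear and $D_m$ preserves $F^{n*}L$. Hence
$\rho(Pz)\leq\rho(z)$ for $P\in D_m$, and $N$ is a $D_{m,K}$-submodule. So $E$ is a
$D_{m,K}$-module, free of finite nonzero rank over $A_K$, and $u$ induces a
$D_m$-linear isomorphism $E\riso F^*E$. We obtain a surjection
$$\Gamma(\Y,\M)=\varinjlim_nF^{n*}L_K\longrightarrow\varinjlim_nF^{n*}E\simeq E$$
of $\Gamma(\Y,\D)$-modules, compatible with Frobenius. A finite $A_K$-module with
such an action is the module of sections of a convergent isocrystal
\cite[4.1.2, 4.1.4]{Be1}. Thus $\M$ has a nonzero convergent $F$-isocrystal as a
quotient.

The kernel is again an $F$-module. If it is nonzero at the generic point, we repeat
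the construction with it. An extension of $\O$-coherent modules is $\O$-coherent.
So (1) holds if the process stops, and (2) holds otherwise.
\end{proof}

\subsection{Holonomicity and length}

\begin{lemm}\label{holpart}
Let $\M$ be an $F$-module. There is a holonomic $F$-submodule $\M_{\mathrm h}$ such
that $\M'=\M/\M_{\mathrm h}$ is holonomic on no open subset meeting its support. If
$\M'\neq0$, then $\M'$ is in case (2) of \ref{quotient}.
\end{lemm}

\begin{proof}
Let $S$ be the union of the supports of the $\mathcal H^i\DD\M$ for $i<0$. By (R2),
$\M$ is holonomic on an open subset exactly when this subset avoids $S$.

Dualizing $\DD\M\to\mathcal H^0\DD\M$ gives a functorial map
$\DD(\mathcal H^0\DD\M)\to\M$. Its source is a holonomic module, and it is an
isomorphism outside $S$. Let $\M_{\mathrm h}$ be its image. By functoriality,
$\M_{\mathrm h}$ contains every holonomic submodule of $\M$. The auto-equivalence
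$F^*$ preserves and reflects holonomicity, so $\M_{\mathrm h}$ is an $F$-submodule.

The quotient $\M'$ is supported in $S$. It is holonomic on no open subset meeting
$S$, since otherwise $\M$ would be holonomic there. By (R3), this excludes case (1)
of \ref{quotient}.
\end{proof}

\begin{theo}\label{length}
An $F$-module $\M$ on $\X$ is holonomic if and only if the lengths of the
$F$-modules $\M|\U$, for $\U$ open, are bounded.
\end{theo}

\begin{proof}
The length of a holonomic $F$-module is at most the sum of the multiplicities in
its characteristic cycle \cite[5.4]{Be3}. This sum does not increase under
restriction. If $\M$ is not holonomic, then \ref{holpart} gives quotients of
arbitrarily large length on suitable open subsets.
\end{proof}

Theorems \ref{quotient} and \ref{length} prove Theorem \ref{A}.

\section{The fibres of a coherent $F$-complex}

From now on $k=\F_q$, and Frobenius acts trivially on $\V$. Let $\PP$ be the formal
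projective space with coordinates $x_0,\dots,x_d$, and $P$ its special fibre. We
use the lifting $F(x_i)=x_i^q$. Let $\V_n\subset\overline K$ be the unramified
extension of $\V$ of degree $n$. We fix an $F$-complex $\M$ on $\PP$.

\subsection{Nuclearity of Frobenius}

\begin{nota}
A point $y\in P(\overline k)$ of degree $n$ has a Teichm\"uller lifting
$\tau_y\colon\Spf\V_n\to\PP$, and $F\circ\tau_y=\tau_{F(y)}$. So $\Phi$ induces
linear isomorphisms $\M_y\to\M_{F(y)}\to\dots\to\M_{F^n(y)}=\M_y$. Let $u_y$ be
their composite. The operators attached to the points over one closed point $x$ are
conjugate, and we write $u_x$ for any of them. The \emph{slope} of an eigenvalue
$\lambda$ of $u_x$ is the number $h$ such that $|\lambda|=|q|^{nh}$.
\end{nota}

\begin{vide}[Presentation by matrices]\label{presentation}
By (R4), $\M$ has a bounded above resolution by free $\D$-modules of finite rank.
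The sheaf $\D$ has finite homological dimension \cite[4.4]{Be2}, and $\PP$ has
finite cohomological dimension. By (R4) and dimension shifting, a sufficiently high
syzygy has no $\Ext^1$ with values in a coherent module. It is therefore a direct
summand of a free module.

So $\M$ is represented by a bounded complex of direct summands of free modules of
finite rank. By (R4) again, $\Phi$ is represented by a map of complexes. We add a
complement to each term, and extend the differential and $\Phi$ by zero. We obtain
a bounded complex $\CC$ with $\CC^j=\D^{a_j}$ and a map of complexes
$\Phi\colon\CC\to F^*\CC$. The added summand contributes no nonzero eigenvalue to
anything considered below, so we may compute with $\CC$.

For $m$ large, the differentials are given by matrices over
$\Gamma(\PP,\widehat\D^{(m)}_\Q)$, and $\Phi$ by matrices over
$\Gamma(\PP,F^*\widehat\D^{(m)}_\Q)$. An entry $Q$ of $\Phi$ defines the map
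$D\mapsto D\cdot Q$. By (R1), this is a bounded $\O$-linear map
\begin{equation}\label{lowering}
\widehat\D^{(m+s)}_\Q\longrightarrow F^*\widehat\D^{(m)}_\Q .
\end{equation}
Let $\CC^{(m)}\subset\CC$ be the subcomplex with terms
$(\widehat\D^{(m)}_\Q)^{a_j}$.
\end{vide}

\begin{prop}\label{nuclearfibre}
The endomorphism $u_y$ of $H^i(\M_y)$ is nuclear. Its nonzero eigenvalues, with
their multiplicities, are those on $H^i(\tau_y^*\CC^{(m)})$ for any large $m$.
\end{prop}

\begin{proof}
The fibre of $\CC$ is $\tau_y^*\CC$, by the argument of \ref{model}(2). Each of its
terms is an increasing union $\Delta=\bigcup_m\Delta_m$, where $\Delta_m$ is the
corresponding term of $\tau_y^*\CC^{(m)}$, a Banach space. By \eqref{lowering},
$u_y$ maps $\Delta_{m+s}$ boundedly to $\Delta_m$ for all large $m$. By $(*)$, it is
completely continuous on $\Delta_m$.

It is also locally nilpotent on $\Delta/\Delta_m$, so $u_y-\lambda$ is bijective on
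this quotient for $\lambda\neq0$. Hence $u_y$ is nuclear on $\Delta$, with the same
generalized eigenspaces for $\lambda\ne0$ as on $\Delta_m$. We conclude by
\ref{nuclear}.
\end{proof}

\begin{defi}
We put
$$L_x(\M,T)=\prod_i\det\bigl(1-Tu_x\mid H^i(\M_x)\bigr)^{(-1)^{i+1}},\qquad
L(\M,T)=\prod_xL_x(\M,T^{\deg x}).$$
By \ref{nuclear}, these functions are multiplicative in exact sequences. Since
$\Phi$ goes from $\M$ to $F^*\M$, for a convergent $F$-isocrystal $\E$ on $P$ we
obtain the usual $L$-function of the dual of $\E$.
\end{defi}

\subsection{Constructibility of the slopes}

\begin{theo}\label{constructible}
Let $h\geq0$. There is a finite partition of $P$ into locally closed subsets on each
of which, for every $i$, the multiset of slopes $\leq h$ of $H^i(\M_x)$ is constant.
This multiset has at most $C(1+h)^d$ elements, with $C$ depending only on $\M$.
\end{theo}

\begin{proof}
By noetherian induction, it suffices to treat a dense open subset of an integral
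affine subscheme $Y$ of a standard chart. Let $t_1,\dots,t_d$ be the coordinates of
the chart, and put
$$A=W\bigl(\Gamma(Y,\O_Y)^{\mathrm{perf}}\bigr)\otimes_{W(k)}\V .$$
This ring, with its Frobenius, is as in \ref{base}. The map
$\tau\colon\Spf A\to\PP$ given by $t_i\mapsto[t_i]$ commutes with $F$. It specializes
to $\tau_y$ at each point $y$ of $Y$.

The completed inverse image of $\CC^{(m)}$ under $\tau$ is a complex $L^\bullet_K$,
where each $L^j$ is topologically free on $a_j$ copies of the
$\partial^{\langle\nu\rangle_{(m)}}$. The map $\Phi$ gives a map of complexes
$u\colon L^\bullet_K\to F^*L^\bullet_K$. By \eqref{lowering} and $(*)$, a basis
vector of index $\nu$ has an image of norm at most $C_1\eta^{|\nu|}$, with $C_1$
independent of $Y$. In particular $u$ is completely continuous.

Apply \ref{filtration} to each $L^j$, with $\theta_0=|q|^h$. For
$\theta\geq\theta_0$ put $N^j_\theta=\{z\in L^j_K\mid\rho(z)<\theta\}$. The
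differentials are bounded and commute with $u$, so $N^\bullet_\theta$ is a
subcomplex. The quotients $E^\bullet_\theta=L^\bullet_K/N^\bullet_\theta$ are
complexes of free modules of finite rank, and only finitely many of them occur. For
each of their differentials, invert a nonzero minor of maximal size. After this
shrinking, the dimension of the cohomology of the specialization
$E^\bullet_{\theta,y}$ does not depend on $y$.

Let $\theta=|q|^{h'}$ with $h'\leq h$. By \ref{filtration}(3), the slopes are
$\leq h'$ on $E^\bullet_{\theta,y}$ and $>h'$ on $N^\bullet_{\theta,y}$. By
\ref{nuclear} and \ref{nuclearfibre}, the number of slopes $\leq h'$ of $H^i(\M_y)$
is $\dim H^i(E^\bullet_{\theta,y})$. This holds for all $h'\leq h$, which proves the
first assertion.

There are $O((1+b)^d)$ basis vectors with $|\nu|\leq b$. Bounding a minor by the
norms of its columns, we get $\mu_R(1)^{1/R}\leq C_2\eta^{cR^{1/d}}$, with $C_2$ and
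$c>0$ independent of $Y$. By \ref{filtration}(2), the rank $R$ of $E^j_{\theta_0}$
satisfies $|q|^h\leq\mu_R(1)^{1/R}$ if it is nonzero. Hence $R=O((1+h)^d)$.
\end{proof}

\section{The trace formula}

\subsection{The case of one operator}

\begin{nota}
Let $Q\in\Gamma(\PP,F^*\widehat\D^{(m)}_\Q)$. On a standard chart, write
$Q=\sum c_{\alpha,\nu}\,t^\alpha\otimes\partial^{\langle\nu\rangle_{(m)}}$ with
$c_{\alpha,\nu}\to0$. It acts on functions by
$$\widetilde Q(f)=\sum c_{\alpha,\nu}\,t^\alpha
F^*\bigl(\partial^{\langle\nu\rangle_{(m)}}f\bigr).$$
The function $\widetilde Q(1)$ is global, hence a constant.

For $y\in P(\F_q)$, let $\Tr_y(Q)$ be the trace of the endomorphism of
$\tau_y^*\widehat\D^{(m)}_\Q$ induced by \eqref{lowering}. This space consists of
linear forms on the functions of the residue disc of $y$, and the endomorphism is
the transpose of $\widetilde Q$. So, writing $\zeta$ for the Teichm\"uller
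coordinates of $y$,
\begin{equation}\label{diagonal}
\Tr_y(Q)=\sum_\nu\Bigl(\text{coefficient of $(t-\zeta)^\nu$ in }
\widetilde Q\bigl((t-\zeta)^\nu\bigr)\Bigr).
\end{equation}
This is a continuous linear function of the restriction of $Q$ to the chart.
\end{nota}

\begin{lemm}\label{oneoperator}
We have $\sum_{y\in P(\F_q)}\Tr_y(Q)=\widetilde Q(1)$.
\end{lemm}

\begin{proof}
Let $a$ run over the elements of $\Z^{d+1}$ with sum $0$. Let $Q_a$ be the
coefficient of $x^a$ in the function $\widetilde Q(x^a)$ on the torus. On a chart,
each monomial $t^\alpha\otimes\partial^{\langle\nu\rangle_{(m)}}$ contributes to at
most one $Q_a$, and its contribution is an integer. Hence $Q_a\to0$, and sums of the
$Q_a$ depend continuously on $Q$.

For $I\subsetneq\{0,\dots,d\}$, let $P_I$ be the set of points at which exactly the
$x_i$, $i\in I$, vanish. We claim that
\begin{equation}\label{stratum}
\sum_{y\in P_I(\F_q)}\Tr_y(Q)=(-1)^{d-|I|}\sum_{a\,:\ a_i\geq0\ \forall i\in I}Q_a .
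\end{equation}
Choose a chart $x_j\neq0$ with $j\notin I$. Both sides make sense for any section
$Q$ over this chart, and they are linear and continuous. So we may assume
$Q=t^\alpha\otimes\partial^{[\nu]}$. Both sides are then products over the
coordinates, and we are reduced to one variable $t$.

At $t=0$, formula \eqref{diagonal} gives $\Tr_0(Q)=\sum_{a\geq0}Q_a$, as required.
It remains to prove that $\sum_{\zeta^{q-1}=1}\Tr_\zeta(Q)=-\sum_{a\in\Z}Q_a$.

Put $\vartheta=t\partial$ and $w=\alpha-q\nu$, so that
$\widetilde Q=t^wF^*\binom\vartheta\nu$. By \eqref{diagonal}, $\Tr_\zeta(Q)$ is the
trace of $\widetilde Q$ on the analytic functions of the disc $|t-\zeta|\leq|\pi|$.
On this space $F^*$ is completely continuous, and $t^{\pm1}$ and $\vartheta$ are
bounded. The substitution $t\mapsto\zeta t$ commutes with $F^*$ and $\vartheta$, so
$\Tr_\zeta(Q)=\zeta^w\Tr_1(Q)$. If $q-1$ does not divide $w$, both sides are
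therefore zero.

Suppose that $w=-(q-1)a$. Then $Q_a=\binom a\nu$, and all the other diagonal
coefficients vanish. We have
$t^{-a}\widetilde Q\,t^a=F^*\binom{\vartheta+a}\nu$. The relation
$\vartheta F^*=qF^*\vartheta$ gives
$$\Tr(F^*\vartheta^j)=\Tr(\vartheta^jF^*)=q^j\Tr(F^*\vartheta^j),$$
so this trace is zero for $j>0$. In the basis $(t-1)^j$, the operator $F^*$ is
triangular with diagonal entries $q^j$, so $\Tr F^*=1/(1-q)$. Hence the sum over
$\zeta$ is $(q-1)\binom a\nu/(1-q)=-Q_a$. This proves \eqref{stratum}.

Now sum \eqref{stratum} over $I$. The coefficient of $Q_a$ is $\sum(-1)^{d-|I|}$,
taken over the $I\neq\{0,\dots,d\}$ contained in $S(a)=\{i\mid a_i\geq0\}$. If
$a\neq0$, then $S(a)$ is a nonempty proper subset, and the coefficient is $0$. If
$a=0$, it is $1$. The total is $Q_0=\widetilde Q(1)$.
\end{proof}

\subsection{The general case}

Frobenius acts on $\Ext^i_\D(\M,\O)$ by $\varphi(f)=F^*(f)\circ\Phi$, using
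$F^*\O=\O$.

\begin{theo}\label{trace}
The spaces $\Ext^i_\D(\M,\O)$ are finite dimensional, and almost all are zero. For
every $n\geq1$,
$$\sum_{y\in P(\F_{q^n})}\sum_i(-1)^i\Tr\bigl(u_y^{\,n/\deg y}\mid H^i(\M_y)\bigr)
=\sum_i(-1)^i\Tr\bigl(\varphi^n\mid\Ext^i_\D(\M,\O)\bigr).$$
Consequently
$L(\M,T)=\prod_i\det\bigl(1-T\varphi\mid\Ext^i_\D(\M,\O)\bigr)^{(-1)^{i+1}}$.
\end{theo}

\begin{proof}
We compute with the complex $\CC$ of \ref{presentation}. Since
$\mathbb R\Gamma(\PP,\O)=K$, the $\Ext$ groups of $\CC$ are computed by
$\Hom_\D(\CC,\O)$, whose terms are the $K^{a_j}$. This gives the first assertion.

Replacing $\V,q,\Phi$ by $\V_n$, $q^n$ and the $n$-th iterate of $\Phi$, we may
assume $n=1$. Let $Q^j$ be the sum of the diagonal entries of $\Phi$ on $\CC^j$. By
\ref{nuclear} and \ref{nuclearfibre}, the left side is
$\sum_j(-1)^j\sum_y\Tr_y(Q^j)$. The right side is
$\sum_j(-1)^j\widetilde{Q^j}(1)$. They agree by \ref{oneoperator}. Multiplying by
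$T^n/n$, summing over $n$ and exponentiating gives the formula for $L(\M,T)$.
\end{proof}

Together, \ref{nuclearfibre}, \ref{constructible} and \ref{trace} prove Theorem
\ref{B}.

\section{Slopes and second holonomicity criterion}

\subsection{Proof of the criterion}

\begin{lemm}\label{holbounded}
A holonomic $F$-module $\M$ on $\PP$ satisfies conditions (2) and (3) of Theorem
\ref{C}.
\end{lemm}

\begin{proof}
By noetherian induction, it suffices to find bounds on a dense open subset of an
integral subscheme $Y$ of $P$. We may assume that $Y$ is affine and smooth, and that
its inclusion lifts to an immersion $g\colon\Y\to\PP$. By (R5), the $F$-complex
$g^!\M$ is overcoherent. By d\'evissage \cite[6.2.3]{Ca09}, its cohomology sheaves
are convergent $F$-isocrystals after shrinking $Y$.

These sheaves are locally projective over $\O$. By transitivity of inverse images,
their fibres at $x\in Y$ are the spaces $H^i(\M_x)$, compatibly with Frobenius. The
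dimensions are thus bounded by the ranks. The slopes are bounded because, on an
affine formal scheme, the Frobenius of a convergent $F$-isocrystal and its inverse
are bounded maps.
\end{proof}

\begin{lemm}\label{manyzeros}
Let $\M$ be a non-holonomic $F$-module on $\PP$, and let $\M'=\M/\M_{\mathrm h}$ be
as in \ref{holpart}. For every $R$, there is a closed point $x$ such that
$L_x(\M',T)$ or its inverse is an entire function with at least $R$ zeros, counted
with multiplicity.
\end{lemm}

\begin{proof}
Work near the generic point of a component of the support of $\M'$, of codimension
$e$. There $\M'=\iota_+\M''$ by (R3). By \ref{holpart} and \ref{model}(2), after
shrinking we have a surjection from $\M''$ onto a convergent $F$-isocrystal $\E$ of
rank at least $R$, and the fibres of $\M''$ are concentrated in degree $0$.

Let $x$ be a closed point of the support in this open subset. Since
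$\iota^!\iota_+$ is the identity, $\M'_x$ is concentrated in degree $-e$. For the
same reason, the map $H^{-e}(\M'_x)\to H^{-e}((\iota_+\E)_x)$ is identified with
$H^0(\M''_x)\to\E_x$, which is surjective.

This map commutes with Frobenius. On its target, which has finite dimension at least
$R$, Frobenius is bijective. By \ref{nuclear}, $u_x$ has at least $R$ nonzero
eigenvalues on $H^{-e}(\M'_x)$. No other degree contributes to $L_x(\M',T)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
By \ref{holbounded}, (1) implies (2) and (3). Clearly (2) implies (4), and (3)
implies (4) by \ref{constructible}.

Assume (4). The holonomic $F$-module $\M_{\mathrm h}$ also satisfies (4). Since
$L_x(\M,T)=L_x(\M_{\mathrm h},T)L_x(\M',T)$, so does $\M'$. By \ref{manyzeros}, $\M$
is holonomic.
\end{proof}

\subsection{Complements}

\begin{vide}[An illustration]\label{example}
Here is a case of Theorem \ref{B} with infinitely many slopes. Take $d=2$, and
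suppose that $\beta\in\V$ has residue outside $\F_p$. Put $t_i=x_i/x_0$,
$\vartheta_i=t_i\partial_i$, $v=\vartheta_1-\beta\vartheta_2$ and $\M=\D/\D v$.

A locally analytic function $f$ on $\Z_p^2$ has geometrically decreasing Mahler
coefficients, by Amice's theorem. So it defines a global section $f(\vartheta)$ of
$\D$. Let $e$ correspond to the characteristic function of $q\Z_p^2$. Evaluating on
monomials shows that the surjection $\D\to F^*\D$, $D\mapsto D(1\otimes1)$, has
kernel $\D(1-e)$ and sends $v$ to $q\otimes v$. Hence
$F^*\M=\D/(\D(1-e)+\D v)$. The function $a_1-\beta a_2$ vanishes on $\Z_p^2$ only at
$0$, so $1-e\in\D v$ and $F^*\M\simeq\M$.

At $t=(1,1)$, the solutions $(\beta\log t_1+\log t_2)^j$ show that every $q^j$,
$j\geq0$, is an eigenvalue of Frobenius. On the other hand, the resolution
$\D\xrightarrow{\,v\,}\D$ shows that $\Ext^0$ and $\Ext^1$ are lines on which
$\varphi$ acts by $1$ and $q$. Theorem \ref{trace} gives $L(\M,T)=(1-qT)/(1-T)$.
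\end{vide}

\begin{rema}
Two questions are not settled here.
\begin{enumerate}
\item A simple $F$-module can become reducible on an open subset. So \ref{length}
does not show that every simple $F$-module is holonomic.
\item For an $F$-module on $\PP$ whose characteristic variety has dimension $d+n$,
one may ask whether the largest number of slopes $\leq h$ in a fibre grows like
$h^n$. Theorem \ref{C} and \ref{constructible} show that this number is $O(h^d)$,
and that it is bounded exactly when $n=0$.
\end{enumerate}
\end{rema}

\end{document}
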